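\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{sp}

\title{A short proof of the characterization of amenable Rajchman algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a locally compact group, and let $B_0(G)$ be its Rajchman algebra. Ghandehari proved that a closed subalgebra of the Fourier-Stieltjes algebra containing $B_0(G)$ is amenable exactly when $G$ is compact and almost Abelian. That proof rests on two substantial theorems: the Forrest-Runde theorem on amenable Fourier algebras, and Varopoulos's construction of independent sets carrying Rajchman measures.

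We give a short proof which uses neither. The first theorem is replaced by two weak limits in a Hilbert space, and the second by a Riesz product of Rudin-Shapiro polynomials.
\end{abstract}

\maketitle

\noindent{\sc Keywords:} Rajchman algebra, amenability, approximate identity, Riesz product, anti-diagonal.

\section{Introduction}\label{sec:intro}

Johnson \cite{johnson} introduced amenability for Banach algebras, and showed that for the group algebra of a locally compact group $G$ it reflects the amenability of $G$. For Eymard's Fourier algebra $A(G)$ and Fourier-Stieltjes algebra $B(G)$ \cite{eymard}, the condition is far more restrictive. Forrest and Runde \cite{FR} proved that $A(G)$ is amenable only when $G$ is \emph{almost Abelian}, that is, has an Abelian subgroup of finite index. They also proved that amenability of $B(G)$ forces $G$ to be compact.

Between these two algebras lies the \emph{Rajchman algebra} $B_0(G)=B(G)\cap C_0(G)$. When $G$ is Abelian, it consists of the transforms of the Rajchman measures on the dual group. Ghandehari \cite[Theorem 5.1]{G1} showed that a closed subalgebra $\cA$ of $B(G)$ containing $B_0(G)$ is amenable if and only if $G$ is compact and almost Abelian. Sufficiency is easy, and is contained in \cite{LLW}.

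Necessity is proved in \cite{G1} in two steps, each of which calls on a difficult result. First, $G$ is almost Abelian by the Forrest-Runde theorem. The proof of that theorem in \cite{FR}, and its streamlined form in \cite{runde}, pass through Host's idempotent theorem \cite{host}, piecewise affine maps, completely bounded maps, and Moore's theorem on groups with representations of bounded degree. Second, the Rajchman algebra of a non-compact Abelian group has no approximate identity. This is deduced from Varopoulos's theorem \cite{varopoulos} that every non-discrete metrisable locally compact Abelian group contains a perfect strongly independent set carrying a nonzero Rajchman measure. The later papers \cite{G2} and \cite{nasseri} use independent sets in a similar way.

In this article we keep the two steps, and prove each of them directly in about a page. For the first, we conjugate by a net of group elements which eventually enters every subgroup of finite index and leaves every coset of infinite index. Two weak limits then exhibit an Abelian subgroup of finite index. For the second, we construct $u\in B_0(G)$ with $\|u-uv\|\geq 1/4$ for all $v\in B_0(G)$. One construction serves for all non-compact Abelian groups, with no structure theory and no reduction to the metrisable case. The only outside results that we need are the textbook facts listed in Section \ref{sec:prelim}.

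Several of the ideas come from earlier work. The passage from an approximate diagonal to the anti-diagonal of $G\times G$ is due to Forrest and Runde, and we use it in the form of \cite[Lemma 3.1]{runde}. Playing weak compactness against the discreteness of integer-valued functions is the idea behind Host's theorem \cite{host}. The graphs of inner automorphisms were used by Hrushovski and Pillay \cite{HP} to show that weakly normal groups are almost Abelian. Riesz products on general Abelian groups go back to Hewitt and Zuckerman \cite{HZ}. They have a long history in the study of measure algebras, as does the method of separating measures by testing them against trigonometric polynomials; see for instance \cite{BM} and \cite{graham}. The recursion in Lemma \ref{lem:flat} is that of Shapiro and Rudin \cite{rudin59}. Our contribution is the pair of direct arguments in Sections \ref{sec:abelian} and \ref{sec:antidiagonal}; the statements they prove were known.

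The article is arranged as follows. Section \ref{sec:prelim} collects the background. Section \ref{sec:abelian} treats approximate identities for Abelian groups, and Section \ref{sec:antidiagonal} treats the anti-diagonal. These two sections are independent of each other. They are combined in Section \ref{sec:amenability} to prove the characterization, which is Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a locally compact group with identity $e$, and write $G_d$ for the same group with the discrete topology. The algebra $B(G)$ consists of the functions $u(x)=\langle\pi(x)\xi,\eta\rangle$, where $\pi$ is a continuous unitary representation of $G$. The norm $\|u\|_{B(G)}$ is the least value of $\|\xi\|\|\eta\|$ over all such expressions for $u$. It dominates $\|u\|_\infty$, so $B_0(G)$ is a closed ideal of $B(G)$. We use the following basic facts from \cite{eymard}.
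\begin{itemize}
\item[(F1)] The subalgebra $A(G)$ of $B_0(G)$ separates the points of $G$, and its elements have no common zero.
\item[(F2)] The space $B(G)$ is the dual of $C^*(G)$, and the predual of the von Neumann algebra $W^*(G)$ generated by the universal representation of $G$. If $G$ is discrete, weak$^*$ compactness shows that the pointwise limit of a bounded net in $B(G)$ belongs to $B(G)$.
\item[(F3)] If $H$ is an open subgroup of $G$, then restriction is a contraction from $B(G)$ to $B(H)$, and extension by zero maps $B(H)$ into $B(G)$.
\end{itemize}
For an Abelian group $H$ we also use Bochner's theorem \cite{rudinbook}. The Fourier-Stieltjes transform is an isometric algebra isomorphism of $M(\widehat H)$ onto $B(H)$, under which the positive measures correspond to the continuous positive definite functions.

Let $\cA$ be a Banach algebra, and let $m:\cA\hat\otimes\cA\to\cA$ be the multiplication map on the projective tensor product. Put $f\cdot(g\otimes h)=fg\otimes h$ and $(g\otimes h)\cdot f=g\otimes hf$. By a theorem of Johnson, $\cA$ is \emph{amenable} if and only if it has an \emph{approximate diagonal}, that is, a bounded net $(d_\alpha)$ in $\cA\hat\otimes\cA$ such that
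\begin{equation}\label{eq:diagonal}
f\cdot d_\alpha-d_\alpha\cdot f\to0\quad\mbox{and}\quad f\,m(d_\alpha)\to f\qquad(f\in\cA).
\end{equation}
The convolution algebra $\ell^1(\Gamma)$ of a discrete Abelian group $\Gamma$ is amenable, and so is a finite direct sum of amenable algebras. These facts can be found in \cite[Chapter 2]{rundebook}.

Finally, we need the covering lemma of B.~H.~Neumann \cite{neumann}: if a group is the union of finitely many left cosets of subgroups, then one of these subgroups has finite index.

\section{Locally compact Abelian groups}\label{sec:abelian}

In this section $H$ is a non-compact locally compact Abelian group, written additively. Each $x\in H$ defines a function $\gamma_x(\chi)=\chi(x)$ on $\widehat H$, and we put $\hat\mu(x)=\int\gamma_x\,d\mu$ for $\mu\in M(\widehat H)$. A \emph{trigonometric polynomial} is a finite sum $q=\sum_x c_x\gamma_x$. For such a sum, and for $v\in B(H)$, we write
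$$\spec(q)=\{x:c_x\neq0\},\qquad \|q\|_{\ell^1}=\sum_x|c_x|,\qquad \langle v,q\rangle=\sum_x c_xv(x).$$
Since $\langle\hat\mu,q\rangle=\int q\,d\mu$, Bochner's theorem gives
\begin{equation}\label{eq:pairing}
|\langle v,q\rangle|\leq\|q\|_\infty\|v\|_{B(H)}.
\end{equation}
We also have
\begin{equation}\label{eq:translate}
\widehat{q\mu}(y)=\sum_x c_x\hat\mu(x+y).
\end{equation}
In particular, $\widehat{q\mu}$ has compact support whenever $\hat\mu$ does.

\begin{lemma}\label{lem:flat}
Let $\mu$ be a probability measure on $\widehat H$ such that $\hat\mu$ has compact support. Let $L\subseteq H$ be compact, and let $k\geq1$ be an integer. Then there is a real-valued trigonometric polynomial $q$ with $\spec(q)\cap L=\emptyset$ and
$$\|q\|_\infty\leq1,\qquad \int q^2\,d\mu\geq\frac14,\qquad \|q\|_{\ell^1}\leq2^k,\qquad \|\widehat{q\mu}\|_\infty\leq2^{-k}.$$
\end{lemma}

\begin{proof}
Put $P_0=Q_0=1$ and
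$$P_{j+1}=P_j+\gamma_{y_j}Q_j,\qquad Q_{j+1}=P_j-\gamma_{y_j}Q_j,$$
where $y_j\in H$ is chosen so that the transforms of $P_j\mu$ and $\gamma_{y_j}Q_j\mu$ have disjoint supports. This is possible because the supports are compact, multiplication by $\gamma_{y_j}$ translates the second one by $-y_j$, and $H$ is not compact. By induction and the parallelogram law,
$$|P_j|^2+|Q_j|^2=2^{j+1},\qquad \|P_j\|_{\ell^1},\|Q_j\|_{\ell^1}\leq2^j,\qquad \|\widehat{P_j\mu}\|_\infty,\|\widehat{Q_j\mu}\|_\infty\leq1.$$

Set $P=2^{-k}\gamma_zP_{2k-1}$ and $Q=2^{-k}\gamma_zQ_{2k-1}$, with $z\in H$ chosen so that $\spec(P)$ and $\spec(Q)$ miss the compact set $L\cup(-L)$. Conjugating a polynomial $R$ reflects its spectrum, and leaves $\|R\|_{\ell^1}$ and $\|\widehat{R\mu}\|_\infty$ unchanged. Hence each of the four real polynomials $\operatorname{Re}P$, $\operatorname{Im}P$, $\operatorname{Re}Q$, $\operatorname{Im}Q$ satisfies the condition on the spectrum and the last two inequalities. Their squares add up to $|P|^2+|Q|^2=1$. So all four are bounded by $1$, and at least one has $\int q^2\,d\mu\geq1/4$.
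\end{proof}

\begin{theorem}\label{thm:abelian}
There is $u\in B_0(H)$ such that $\|u-uv\|_{B(H)}\geq1/4$ for every $v\in B_0(H)$. In particular, $B_0(H)$ has no approximate identity.
\end{theorem}

\begin{proof}
Take $h\in C_c(H)$ with $\|h\|_2=1$. By Bochner's theorem, the function $x\mapsto\int h(x+y)\overline{h(y)}\,dy$ is the transform of a probability measure $\mu_0$. The set $K_1=\supp\hat\mu_0$ is a compact neighborhood of $0$.

Suppose that we have a probability measure $\mu_{k-1}$ and a compact set $K_k$ containing $K_1$ and $\supp\hat\mu_{k-1}$. Let $q_k$ be given by Lemma \ref{lem:flat} for $\mu_{k-1}$, $L=K_k-K_k$ and $k$. Put
$$S_k=\spec(q_k),\qquad \nu_k=q_k\mu_{k-1},\qquad \mu_k=\mu_{k-1}+\nu_k=(1+q_k)\mu_{k-1}.$$
Since $S_k$ misses $K_k-K_k$, formula \eqref{eq:translate} shows that
\begin{equation}\label{eq:vanish}
\hat\nu_k=0\quad\mbox{on }K_k.
\end{equation}
In particular $\hat\nu_k(0)=0$. As $1+q_k\geq0$, it follows that $\mu_k$ is a probability measure. We continue with the compact set $K_{k+1}=K_k\cup S_k\cup\supp\hat\mu_k$.

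Because $\|\hat\nu_k\|_\infty\leq2^{-k}$, the compactly supported positive definite functions $\hat\mu_k$ converge uniformly to
$$u=\hat\mu_0+\sum_{j\geq1}\hat\nu_j.$$
Thus $u$ is positive definite and lies in $C_0(H)$, so $u\in B_0(H)$. The set $S_k$ is disjoint from $K_k$, so $\hat\mu_{k-1}$ vanishes on it. It is contained in $K_j$ for $j>k$, so these $\hat\nu_j$ vanish on it too, by \eqref{eq:vanish}. Therefore $u=\hat\nu_k$ on $S_k$. For $v\in B_0(H)$ we obtain
$$\langle u,q_k\rangle=\int q_k^2\,d\mu_{k-1}\geq\frac14,\qquad
|\langle uv,q_k\rangle|\leq\|q_k\|_{\ell^1}\|\hat\nu_k\|_\infty\max_{S_k}|v|\leq\max_{S_k}|v|.$$
By \eqref{eq:pairing}, for every $k$,
$$\|u-uv\|_{B(H)}\geq\frac14-\max_{S_k}|v|.$$

It remains to see that $\max_{S_k}|v|\to0$. If $x\in S_j$ and $y\in S_k$ with $j<k$, then $x-y\notin K_1$, since otherwise $y=x-(x-y)\in K_k-K_k$. As $K_1$ is a neighborhood of $0$, a compact set can therefore meet only finitely many of the sets $S_k$. Since $v$ vanishes at infinity, the proof is complete.
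\end{proof}

\section{The anti-diagonal of a discrete group}\label{sec:antidiagonal}

In this section $G$ is a discrete group, and $C(b)$ denotes the centralizer of $b\in G$. We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement. The indicator function of the \emph{anti-diagonal} of $G\times G$ is then
$$w(a,b)=[\,ab=e\,].$$

\begin{lemma}\label{lem:net}
There is a net $(x_i)$ in $G$ which is eventually inside each subgroup of finite index, and eventually outside each left coset of each subgroup of infinite index.
\end{lemma}

\begin{proof}
Consider the pairs $i=(N,E)$, where $N$ is a subgroup of finite index and $E$ is a finite, possibly empty, union of left cosets of subgroups of infinite index. They form a directed set, with $N$ decreasing and $E$ increasing. If $N\subseteq E$, then finitely many left translates of $E$ cover $G$, contrary to Neumann's lemma. So we can choose $x_i\in N\setminus E$.
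\end{proof}

\begin{theorem}\label{thm:antidiagonal}
If $w\in B(G\times G)$, then $G$ is almost Abelian.
\end{theorem}

\begin{proof}
Write $w(a,b)=\langle\sigma(a,b)\xi,\eta\rangle$, where $\sigma$ is a unitary representation of $G\times G$ on a Hilbert space $\cH$. After projecting $\xi$ onto the cyclic subspace of $\eta$, we may assume that $\eta$ is cyclic. For $\theta\in\cH$, put
$$F_\theta(a,b)=\langle\sigma(a,b)\theta,\eta\rangle.$$
Then $F_\xi=w$, $\|F_\theta\|_\infty\leq\|\theta\|\|\eta\|$, and $F_{\sigma(s,t)\theta}(a,b)=F_\theta(as,bt)$. Since $\eta$ is cyclic, $F_\theta$ determines $\theta$, and a bounded net in $\cH$ converges weakly if and only if the corresponding functions converge pointwise.

Let $D$ be the set of those $b\in G$ for which $C(b)$ has finite index. It is a subgroup, because $C(bc^{-1})\supseteq C(b)\cap C(c)$. We show that the center of $D$ has finite index in $G$. Let $(x_i)$ be as in Lemma \ref{lem:net}, and put $U_i=\sigma(x_i,x_i^{-1})$. Then
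$$F_{U_i\xi}(a,b)=[\,x_ibx_i^{-1}=a^{-1}\,].$$
If $b\in D$, then $x_i$ eventually commutes with $b$, and this value is eventually $w(a,b)$. If $b\notin D$, the value is eventually $0$, because $\{x:xbx^{-1}=a^{-1}\}$ is empty or a left coset of $C(b)$. Hence $U_i\xi$ converges weakly to a vector $\zeta$ with
$$F_\zeta(a,b)=[\,b\in D\,]\,w(a,b).$$
We have $\zeta\neq0$, since $F_\zeta(e,e)=1$. Translating back gives
\begin{equation}\label{eq:back}
F_{U_i^*\zeta}(a,b)=F_\zeta(ax_i^{-1},bx_i)=[\,bx_i\in D\,]\,[\,x_i^{-1}bx_i=a^{-1}\,].
\end{equation}

Suppose that $D$ has infinite index. Then for each $b$ we eventually have $x_i\notin b^{-1}D$, so $U_i^*\zeta\to0$ weakly by \eqref{eq:back}. This leads to the contradiction
$$\|\zeta\|^2=\lim_i\langle U_i\xi,\zeta\rangle=\lim_i\langle\xi,U_i^*\zeta\rangle=0.$$

Thus $D$ has finite index, and eventually $x_i\in D$. For such $i$, the first factor in \eqref{eq:back} is $[\,b\in D\,]$. Since $x_i$ eventually commutes with any given $b\in D$, we conclude that $U_i^*\zeta\to\zeta$ weakly. All these vectors have the same norm, so the convergence is in norm, and $F_{U_i^*\zeta}\to F_\zeta$ uniformly. These functions take only the values $0$ and $1$, so $F_{U_i^*\zeta}=F_\zeta$ for all sufficiently large $i$. Evaluating at $(b^{-1},b)$, we find that such an $x_i$ commutes with every $b\in D$. Hence $x_i$ eventually lies in the center of $D$. By the choice of the net, this Abelian subgroup cannot have infinite index in $G$.
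\end{proof}

\section{Amenability of Rajchman algebras}\label{sec:amenability}

We return to an arbitrary locally compact group $G$. An approximate diagonal supplies the input for both of the preceding sections. The two arguments for this are standard (see \cite[Lemma 3.1]{runde} and \cite[Section 2.3]{rundebook}), and we include them for completeness.

\begin{proposition}\label{prop:consequences}
Let $\cA$ be an amenable closed subalgebra of $B(G)$ containing $B_0(G)$. Then
\begin{itemize}
\item[1.] the function $w(a,b)=[\,ab=e\,]$ belongs to $B(G_d\times G_d)$;
\item[2.] $B_0(G)$ has an approximate identity.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(d_\alpha)$ be an approximate diagonal for $\cA$.

1. Evaluate tensors at points by $(f\otimes g)(a,b)=f(a)g(b)$. For $f\in\cA$, condition \eqref{eq:diagonal} gives
$$(f(a)-f(b))\,d_\alpha(a,b)\to0\quad\mbox{and}\quad f(a)\,d_\alpha(a,a)\to f(a).$$
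By (F1), $d_\alpha(a,b)\to[\,a=b\,]$. If $f$ and $g$ are coefficients of $\pi$ and $\rho$, then $(a,b)\mapsto f(a)g(b^{-1})$ is a coefficient of $(a,b)\mapsto\pi(a)\otimes\overline{\rho}(b)$, and its norm is at most $\|f\|_{B(G)}\|g\|_{B(G)}$. So the functions $(a,b)\mapsto d_\alpha(a,b^{-1})$ form a bounded net in $B(G_d\times G_d)$. They converge pointwise to $w$, and (F2) applies.

2. The closed subspace $B_0(G)$ is invariant under left and right translations. Its annihilator in $W^*(G)$ is therefore a weak$^*$ closed two-sided ideal, and so equals $(1-z)W^*(G)$ for a central projection $z$. The preadjoint of multiplication by $z$ is a bounded projection $\Pi$ of $B(G)$ onto $B_0(G)$. Define a bounded linear map
$$T:\cA\hat\otimes\cA\to B_0(G),\qquad T(f\otimes g)=\Pi(f)\,g.$$
Let $u\in B_0(G)$. Since $\Pi(uf)=uf$, we have $T(u\cdot d)=u\,m(d)$ and $T(d\cdot u)=u\,T(d)$ for every tensor $d$. Hence, by \eqref{eq:diagonal},
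$$u\,T(d_\alpha)=u\,m(d_\alpha)-T(u\cdot d_\alpha-d_\alpha\cdot u)\to u.$$
Thus $(T(d_\alpha))$ is an approximate identity for $B_0(G)$.
\end{proof}

\begin{theorem}[Ghandehari]\label{thm:main}
Let $G$ be a locally compact group, and let $\cA$ be a closed subalgebra with $B_0(G)\subseteq\cA\subseteq B(G)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\cA$ is amenable.
\item[(ii)] $G$ is compact and has an Abelian subgroup of finite index.
\end{itemize}
\end{theorem}

\begin{proof}
The closure of an Abelian subgroup of finite index is Abelian, closed and of finite index, hence open. So such a subgroup can always be taken to be open.

Assume (i). By Proposition \ref{prop:consequences} and Theorem \ref{thm:antidiagonal}, $G$ has an open Abelian subgroup $H$ of finite index, and $B_0(G)$ has an approximate identity. By (F3), restriction is a contractive homomorphism of $B_0(G)$ onto $B_0(H)$. So $B_0(H)$ has an approximate identity as well. By Theorem \ref{thm:abelian}, $H$ is compact, and therefore so is $G$.

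Assume (ii), and let $H$ be an open Abelian subgroup with left cosets $t_1H,\ldots,t_nH$. Since $G$ is compact, $B_0(G)=\cA=B(G)$. By (F3) and translation invariance, $B(G)$ is the direct sum of the ideals $1_{t_jH}B(G)$, each of which is isomorphic to $B(H)$. The group $H$ is compact, so $B(H)\cong\ell^1(\widehat H)$ is amenable. Hence $\cA$ is amenable.
\end{proof}

\begin{remark}
The first part of Proposition \ref{prop:consequences} uses only the inclusion $A(G)\subseteq\cA$. Together with Theorem \ref{thm:antidiagonal}, it therefore also proves the theorem of Forrest and Runde that $A(G)$ is amenable only if $G$ is almost Abelian. By Pontryagin duality, Theorem \ref{thm:abelian} recovers \cite[Theorem 3.3]{G1}: the algebra of Rajchman measures on a non-discrete locally compact Abelian group has no approximate identity, bounded or not.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} G.~Brown and W.~Moran, \emph{On orthogonality of Riesz products}, Proc. Cambridge Philos. Soc. \textbf{76} (1974), 173--181.

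\bibitem{eymard} P.~Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{FR} B.~E.~Forrest and V.~Runde, \emph{Amenability and weak amenability of the Fourier algebra}, Math. Z. \textbf{250} (2005), 731--744.

\bibitem{G1} M.~Ghandehari, \emph{Amenability properties of Rajchman algebras}, Indiana Univ. Math. J. \textbf{61} (2012), 1369--1392. Theorem numbers refer to arXiv:1102.2667.

\bibitem{G2} M.~Ghandehari, \emph{Derivations on the algebra of Rajchman measures}, arXiv:1804.10937.

\bibitem{graham} C.~C.~Graham, \emph{A Riesz product proof of the Wiener-Pitt theorem}, Proc. Amer. Math. Soc. \textbf{44} (1974), 312--314.

\bibitem{HZ} E.~Hewitt and H.~S.~Zuckerman, \emph{Singular measures with absolutely continuous convolution squares}, Proc. Cambridge Philos. Soc. \textbf{62} (1966), 399--420.

\bibitem{host} B.~Host, \emph{Le th\'eor\`eme des idempotents dans $B(G)$}, Bull. Soc. Math. France \textbf{114} (1986), 215--223.

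\bibitem{HP} E.~Hrushovski and A.~Pillay, \emph{Weakly normal groups}, Logic Colloquium '85, North-Holland, 1987, 233--244.

\bibitem{johnson} B.~E.~Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. \textbf{127} (1972).

\bibitem{LLW} A.~T.-M.~Lau, R.~J.~Loy and G.~A.~Willis, \emph{Amenability of Banach and $C^*$-algebras on locally compact groups}, Studia Math. \textbf{119} (1996), 161--178.

\bibitem{nasseri} A.~Nasseri, \emph{Large ideals in $\mathcal{B}(L^1(0,1))$}, arXiv:2609.18348.

\bibitem{neumann} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{rudin59} W.~Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. \textbf{10} (1959), 855--859.

\bibitem{rudinbook} W.~Rudin, \emph{Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem{rundebook} V.~Runde, \emph{Lectures on amenability}, Lecture Notes in Mathematics 1774, Springer, Berlin, 2002.

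\bibitem{runde} V.~Runde, \emph{The amenability constant of the Fourier algebra}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1473--1481.

\bibitem{varopoulos} N.~Th.~Varopoulos, \emph{Sets of multiplicity in locally compact abelian groups}, Ann. Inst. Fourier (Grenoble) \textbf{16} (1966), 123--158.

\end{thebibliography}

\end{document}
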